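\documentclass[11pt,oneside]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\mfa{\mathfrak{a}}
\newcommand\mfg{\mathfrak{g}}
\newcommand\mfh{\mathfrak{h}}
\newcommand\mfm{\mathfrak{m}}
\newcommand\mft{\mathfrak{t}}
\newcommand\mcD{\mathcal{D}}
\newcommand\mcE{\mathcal{E}}
\newcommand\mcL{\mathcal{L}}
\newcommand\bs{\backslash}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Spectral strong multiplicity one in arbitrary rank]{Spectral strong multiplicity one with infinite exceptional sets in arbitrary rank}
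\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two uniform lattices in a connected linear semisimple Lie group are representation equivalent if their multiplicities agree outside a set of density zero in each tempered series. This extends a theorem of Kelmer from real rank one to all ranks. It follows from a local result: for inequivalent lattices, there is a tempered series along which the multiplicities differ with positive density in every ball of logarithmic radius away from the walls.
\end{abstract}

\maketitle

\section{Introduction}
A basic question of inverse spectral theory is how much of the spectrum of a lattice is needed to determine all of it. In this paper we show, for uniform lattices in semisimple groups of any rank, that a very thin part of the tempered spectrum suffices, even if infinitely many errors are allowed inside that part. The main tools are a Poisson formula on a Cartan subgroup and a spectral localizer that annihilates a prescribed set of parameters.

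\subsection{The strong multiplicity one problem}
Let $G$ be a connected linear semisimple Lie group, and let $\Gamma_1,\Gamma_2\subseteq G$ be uniform lattices, possibly with torsion. For $\pi$ in the unitary dual $\widehat G$, let $m(\pi,\Gamma_j)$ be its multiplicity in $L^2(\Gamma_j\bs G)$, and put
\[\delta(\pi):=m(\pi,\Gamma_1)-m(\pi,\Gamma_2).\]
The lattices are \emph{representation equivalent} if $\delta=0$. For torsion-free lattices this implies that the two locally symmetric manifolds are isospectral on all homogeneous vector bundles.

Answering a question of Kudla, Bhagwat and Rajan \cite{BR} proved that $\delta=0$ whenever $\delta$ has finite support. This is a spectral analogue of the strong multiplicity one theorem for newforms. For the Laplace spectrum in dimensions two and three, such a result goes back to Elstrodt, Grunewald and Mennicke \cite{EGM}, who asked whether an infinite exceptional set of small density can be allowed. The arithmetic counterpart of this question is Ramakrishnan's refinement \cite{Ra} of strong multiplicity one.

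Kelmer \cite{Ke} gave a positive answer for torsion-free lattices in groups of real rank one. He showed that $\delta=0$ if each principal series $\nu\mapsto\pi_{\sigma,\nu}$, with finitely many $\sigma$ possibly omitted, satisfies
\begin{equation}\label{kelmer}
\sum_{|\nu|\leq X}|\delta(\pi_{\sigma,\nu})|=o(X).
\end{equation}
For compact $G$, infinite exceptional sets were treated by Lauret and Miatello \cite{LM}. We refer to \cite{BM,BMS,PS} for recent variants concerning non-uniform lattices of rank one, a fixed $K$-type, and the Laplace spectrum. To our knowledge, for the representation spectrum of a group of higher real rank, only finite exceptional sets have been handled so far.

Kelmer works with a separate explicit trace formula for each $\sigma$, in which the non-tempered spectrum contributes finitely many terms and each closed geodesic contributes a point mass. Both features are lost in higher rank. A fixed $K$-type may occur in infinitely many non-tempered representations, and the singular conjugacy classes interact with several tempered series at once.

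\subsection{Tempered series and their parameters}\label{series}
Fix a Cartan involution $\theta$ with fixed group $K$, and use the norms defined by $\theta$ and the Killing form. Let $r$ be the rank of $\mfg_\CC$ and $W$ its Weyl group. We write $\Lambda_\pi$ for the infinitesimal character of $\pi$.

A $\theta$-stable Cartan subgroup factors as $H=TA$, with $T=H\cap K$ and $A=\exp\mfa$, so that $\dim\mft+\dim\mfa=r$. The roots of $\mfh_\CC$ lie in $i\mft^*\oplus\mfa^*$. A root is \emph{real} if it vanishes on $\mft$, \emph{imaginary} if it vanishes on $\mfa$, and \emph{complex} otherwise. We measure the distance of $\lambda\in i\mft^*$ and $\nu\in\mfa^*$ from the walls by
\[\omega(\lambda):=\min_{\alpha\text{ imaginary}}|\langle\lambda,\alpha\rangle|,\qquad
\omega(\nu):=\min_{\alpha\text{ not imaginary}}|\langle\nu,\alpha\rangle|,\]
an empty minimum being $\infty$. We call $\nu$ \emph{regular} if $\omega(\nu)>0$.

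Let $MAN$ be a parabolic subgroup with $MA=Z_G(A)$. For a discrete series representation $\sigma$ of $M$ and a regular $\nu\in\mfa^*$, the representation
\[\pi_{\sigma,\nu}:=\Ind_{MAN}^G(\sigma\otimes e^{i\nu}\otimes 1)\]
is irreducible and tempered \cite[Ch.~XIV]{Kn}. The family obtained by fixing $(H,\sigma)$ is a \emph{tempered series}. If $H$ is compact, it consists of one discrete series representation of $G$.

Let $\rho_I$ be half the sum of a positive system of imaginary roots, and let $\mcL\subseteq i\mft^*$ be the character lattice of $T^0$ shifted by $\rho_I$. The infinitesimal character of $\sigma$ is represented by a point of $\mcL$, and each point belongs to finitely many $\sigma$.

\subsection{Density theorems}
Our first result answers the question above for the representation spectrum in every rank.

\begin{theorem}\label{thm1}
Assume that for every tempered series $(H,\sigma)$ we have
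\begin{equation}\label{hyp}
\#\{\nu\in\mfa^*\text{ regular}:\ \|\nu\|\leq X,\ \delta(\pi_{\sigma,\nu})\neq0\}=o(X^{\dim\mfa}),\qquad X\to\infty.
\end{equation}
Then $\Gamma_1$ and $\Gamma_2$ are representation equivalent. If $G$ is non-compact and both lattices are torsion-free, then \eqref{hyp} is needed only for non-compact $H$.
\end{theorem}

No uniformity in $\sigma$ is assumed. For compact $H$, condition \eqref{hyp} just says that $\delta(\sigma)=0$.

\begin{remark}\label{rem1}
Theorem~\ref{thm1} improves on \eqref{kelmer} already in rank one, since it counts the exceptional parameters without regard to the size of $\delta$. When $\dim\mft>0$, one may also ignore all $\sigma$ whose infinitesimal character meets a given subset of $\mcL$ of density zero.
\end{remark}

Nothing is assumed about non-tempered representations. Hence their multiplicities, which govern the exceptional eigenvalues and contribute to the Betti numbers, are determined by the tempered ones. Our second result makes this quantitative.

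\begin{theorem}\label{thm2}
If $\Gamma_1$ and $\Gamma_2$ are not representation equivalent, then for all large $X$,
\[\#\{\Lambda_\pi:\ \pi\in\widehat G\text{ tempered},\ \|\Lambda_\pi\|\leq X,\ \delta(\pi)\neq0\}\gg X^r.\]
The exponent cannot be increased in general. For every even $r$, there are inequivalent uniform lattices in $\PSL_2(\RR)^r$ such that $\delta$ is supported on the discrete series, and hence on $O(X^r)$ representations with $\|\Lambda_\pi\|\leq X$.
\end{theorem}

These examples also show that the last assertion of Theorem~\ref{thm1} fails for lattices with torsion.

\subsection{A local theorem}
Both results follow from a statement about individual spectral windows. For $\lambda\in\mcL$, let $\mcE(\lambda)$ be the set of regular $\nu\in\mfa^*$ such that $\delta(\pi_{\sigma,\nu})\neq0$ for some $\sigma$ of infinitesimal character $\lambda$.

\begin{theorem}\label{thm3}
Assume that $\Gamma_1$ and $\Gamma_2$ are not representation equivalent. Then there exist a $\theta$-stable Cartan subgroup $H$, a set $\mcL_0\subseteq\mcL$ and a constant $C>0$ with the following properties.
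\begin{enumerate}
\item Every point of $i\mft^*$ is within distance $C$ of $\mcL_0$.
\item If $\lambda\in\mcL_0$, $\xi\in\mfa^*$ and $R>0$ satisfy
\[\omega(\lambda)\geq C,\qquad C\log(2+\|\lambda\|+\|\xi\|)\leq R\leq\omega(\xi)/C,\]
then
\[\#\{\nu\in\mcE(\lambda):\|\nu-\xi\|\leq R\}\geq R^{\dim\mfa}/C.\]
\end{enumerate}
If $G$ is non-compact and both lattices are torsion-free, then $H$ can be taken non-compact.
\end{theorem}

Thus in Theorem~\ref{thm1} it is enough to compare the multiplicities on an arbitrarily sparse sequence of balls of radius $(\log\|\xi\|)^2$, whose centers $\xi$ tend to infinity along a regular ray.

As in \cite{Ke}, the proof starts from one conjugacy class at which the two trace formulae differ. We then proceed differently. Bouaziz's description of orbital integrals lets us restrict the trace formula to a Cartan subgroup $H$ that is fundamental in the centralizer of this class. There the singular classes become derivatives of point masses, and a Fourier expansion along $T^0$ separates the series. Next, instead of estimating the exceptional terms in a window, we annihilate them by a differential operator. If they are few, its order is small compared with $R$, and the point mass survives. This step is in the spirit of Tur\'an's method \cite{Tu} and of Landau's density theorems \cite{La}.

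\begin{remark}
Our results concern the whole representation spectrum. We do not treat the problem of determining the spherical spectrum from a part of the spherical spectrum alone, which is also considered in \cite{BR,Ke}.
\end{remark}

\subsection{Plan of the paper and notations}
Section~\ref{sec2} collects the facts that we need from harmonic analysis on $G$. The Poisson formula is derived in Section~\ref{sec3}, and the localizer is constructed in Section~\ref{sec4}, which can be read independently. The theorems are proved in Section~\ref{sec5}.

Outside Section~\ref{sec4}, all constants may depend on $G$, $\Gamma_1$ and $\Gamma_2$. We write $\|F\|_{C^m}$ for the largest supremum of a partial derivative of $F$ of order at most $m$, and $e^\alpha$ for the character of $H$ attached to a root $\alpha$. Since $G$ is linear, its Cartan subgroups are abelian.

\section{Background on characters and orbital integrals}\label{sec2}

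\subsection{The trace formula}
Let $\Theta_\pi$ be the character of $\pi$, and let $O_\gamma$ be the orbital integral over the conjugacy class of $\gamma$. Subtracting the Selberg trace formulae for the two lattices gives
\begin{equation}\label{trace}
\Theta(f):=\sum_{\pi\in\widehat G}\delta(\pi)\Theta_\pi(f)=\sum_{[\gamma]}a(\gamma)O_\gamma(f),\qquad f\in C_c^\infty(G).
\end{equation}
Here $[\gamma]$ runs over the conjugacy classes of $G$ that meet $\Gamma_1\cup\Gamma_2$. These are semisimple, and a compact set meets only finitely many of them \cite[\S\S2--3]{BR}. Let $S$ be the union of the classes with $a(\gamma)\neq0$. A semisimple class meets a Cartan subgroup $H$ in a finite set, so $S\cap H$ is closed and discrete.

Let $\mcD:=1-\sum X_j^2$ for a basis $(X_j)$ of $\mfg$, and put
\[w_\pi:=|\delta(\pi)|\tr\bigl(\pi(\mcD)^{-\dim G}\bigr).\]
The operator $\mcD$ is elliptic on the compact manifolds $\Gamma_j\bs G$. Letting it act on $f$ by right-invariant vector fields, we obtain
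\begin{equation}\label{weights}
\sum_\pi w_\pi<\infty,\qquad|\delta(\pi)\Theta_\pi(f)|\leq w_\pi\|\mcD^{\dim G}f\|_{L^1(G)}.
\end{equation}

\begin{lemma}\label{nonempty}
If $\delta\neq0$, then $S\neq\emptyset$. If in addition $G$ is non-compact and both lattices are torsion-free, then $S$ contains an element that lies in no compact subgroup.
\end{lemma}

\begin{proof}
If $S=\emptyset$, then $L^2(\Gamma_1\bs G)$ and $L^2(\Gamma_2\bs G)$ have the same trace on $C_c^\infty(G)$, so they are equivalent (cf.\ \cite[Lem.~16.1.1]{JL}).

If the second assertion fails, then $S=\{1\}$. Hence $\Theta(f)=af(1)$, where we may assume $a>0$. Applying this to $f*f^*$ gives
\[a\|f\|_{L^2(G)}^2\leq\sum_\pi m(\pi,\Gamma_1)\|\pi(f)\|_{\mathrm{HS}}^2.\]
So there is a bounded $G$-map with dense image from a direct sum of irreducible unitary representations to $L^2(G)$. Then $L^2(G)$ is itself such a sum, which is false for non-compact $G$.
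\end{proof}

\subsection{Characters}
Fix $H=TA$ as in \S\ref{series}. Order the roots lexicographically with $\mfa$ first, so that the set of positive complex roots is stable under complex conjugation. Let $\Psi$ be the set of positive imaginary roots, with half-sum $\rho_I$. Put $W_H:=N_G(H)/H$ and
\[H':=\{h\in H:e^\alpha(h)\neq1\text{ for all real roots }\alpha\}.\]
On the regular set of $H$ we define
\[D:=\prod_\alpha(1-e^{-\alpha}),\qquad b:=\prod_{\alpha\in\Psi}\frac{1-e^{-\alpha}}{|1-e^{-\alpha}|}.\]
For $w\in W_H$, the quotient $b/(b\circ w)$ is a product of factors $-e^{\pm\alpha}$, hence it extends smoothly to $H$.

By Harish-Chandra's theorems (see \cite{HC1} and \cite[Ch.~X]{Kn}), $\Theta_\pi$ is a locally integrable function, and
\[\Phi_\pi:=b^{-1}|D|^{1/2}\Theta_\pi\]
extends analytically to $H'$. Moreover, for $h\in H'$ and small $Y\in\mfh$,
\begin{equation}\label{local}
\Phi_\pi(h\exp Y)=e^{\rho_I(Y)}\sum_{\Lambda\in W\Lambda_\pi}q_\Lambda(Y)e^{\Lambda(Y)},
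\end{equation}
with polynomials $q_\Lambda$ of degree less than $|W|$. We call $\Lambda$ an \emph{exponent of $\pi$ on $H$} if $q_\Lambda\neq0$ for some $h$.

\subsection{Orbital integrals}
For $f\in C_c^\infty(G)$ and regular $h\in H$, let
\[J_f(h):=|D(h)|^{1/2}\int_{G/H}f(xhx^{-1})\,dx.\]
We need two results about these functions.

The first is a special case of Bouaziz's theorem \cite[Th.~3.2]{Bo}.
\begin{itemize}
\item[(A)] Let $\psi$ be a $W_H$-invariant function on the regular set of $H$ such that $b\psi$ extends to an element of $C_c^\infty(H')$. Then there is $f\in C_c^\infty(G)$ with $J_f=\psi$ on $H$, and with $J_f=0$ on every Cartan subgroup not conjugate to $H$.
\end{itemize}
Indeed, the theorem characterizes orbital integrals by smoothness, compact support and the jump relations. In our situation both sides of every jump relation vanish, because $b\psi$ has no jumps and is zero near the walls of the real roots.

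The second is Harish-Chandra's limit formula (see \cite{HC2} and \cite[Part~II]{Va}). A point $\gamma\in H$ lies in $H'$ exactly when $\mfh$ is a fundamental Cartan subalgebra of the centralizer of $\gamma$. In particular, every semisimple element is conjugate into $H'$ for some $H$. For $\gamma\in H'$, let $\varpi_\gamma$ be the product of the positive roots $\alpha$ with $e^\alpha(\gamma)=1$. Let $\partial(\varpi_\gamma)$ be the differential operator on $\mfh$ that corresponds to it under the Killing form, so that $\partial(\varpi_\gamma)\varpi_\gamma$ is a nonzero constant.
\begin{itemize}
\item[(B)] For $\gamma\in H'$ there is $c_\gamma\neq0$ such that for all $f\in C_c^\infty(G)$,
\[O_\gamma(f)=c_\gamma\lim_{Y\to0}\partial(\varpi_\gamma)\bigl[e^{\rho_I(Y)}(bJ_f)(\gamma\exp Y)\bigr].\]
\end{itemize}

\subsection{Representations far from the walls}
The next two lemmata are consequences of the Langlands classification. They will let us recover a representation from one of its exponents.

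\begin{lemma}\label{tempered}
There is $C_0>0$ such that every $\pi\in\widehat G$ with $|\langle\Lambda_\pi,\alpha\rangle|>C_0$ for all roots $\alpha$ is tempered.
\end{lemma}

\begin{proof}
A non-tempered $\pi$ is the Langlands quotient of some $\Ind_{M'A'N'}^G(\sigma'\otimes e^{\nu'}\otimes1)$ with $\sigma'$ tempered and $\Re\nu'\neq0$. As $\pi$ is unitary, $\|\Re\nu'\|\ll1$ by \cite[Th.~IV.5.2]{BW}. Since $\sigma'$ is tempered, there is a Cartan subalgebra $\mfh_1\supseteq\mfa'$ on which $\Lambda_\pi$ is represented by $\Lambda=i\eta+\Re\nu'$, with $\eta$ real-valued on $\mfh_1$.

By unitarity, $-\overline\Lambda=\Lambda-2\Re\nu'$ lies in $W\Lambda$, where the bar denotes conjugation with respect to $\mfh_1$. Hence $\|w\Lambda-\Lambda\|\ll1$ for some $w\neq1$. The average of $\Lambda$ over the powers of $w$ is at bounded distance from $\Lambda$. It is fixed by $w$, so it is orthogonal to a root.
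\end{proof}

\begin{lemma}\label{identify}
Let $\lambda+\mu$ be an exponent of $\pi\in\widehat G$ on $H$, where $\lambda\in i\mft^*$ and $\mu\in\mfa_\CC^*$. Assume that $\omega(\lambda)>C_0$ and $\omega(\Im\mu)>C_0$. Then $\mu=i\nu$ with $\nu\in\mfa^*$, and $\pi\cong\pi_{\sigma,\nu}$ for some $\sigma$ of infinitesimal character $\lambda$.
\end{lemma}

\begin{proof}
We have $|\langle\lambda+\mu,\alpha\rangle|>C_0$ for every root, so $\pi$ is tempered by Lemma~\ref{tempered}. Therefore $\pi$ embeds into some $\Ind_{M'A'N'}^G(\sigma'\otimes e^{i\nu'}\otimes1)$ with $\sigma'$ in the discrete series and $\nu'$ real. The infinitesimal character is regular, so this induced representation is irreducible and equals $\pi$ \cite[Ch.~XIV]{Kn}.

An induced character vanishes on the Cartan subgroups that are not conjugate into $M'A'$ \cite[Ch.~X]{Kn}. Hence we may assume that $H\subseteq M'A'$, and then $\mfa'\subseteq\mfa$ and $MA\subseteq M'A'$. The imaginary part of $\Lambda_\pi$, taken with respect to the real span of the roots, is represented both by $\Im\mu$ and by $\nu'$. The roots orthogonal to $\Im\mu$ are exactly those of $M$, while all roots of $M'$ are orthogonal to $\nu'$. Counting roots gives $M'=M$ and $A'=A$.

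Now the induced character formula shows that every exponent of $\pi$ on $H$ has the form $w(\lambda'+i\nu')$, where $w\in W_H$ and $\lambda'\in i\mft^*$ represents the infinitesimal character of $\sigma'$. Since $\pi\cong\pi_{w\sigma',w\nu'}$, the lemma follows with $\sigma=w\sigma'$ and $\nu=w\nu'$.
\end{proof}

\section{A Poisson formula on a Cartan subgroup}\label{sec3}
In this section we assume that $S\neq\emptyset$, and we fix $\gamma\in S$ and $H$ with $\gamma\in H'$.

\subsection{Restricting the trace formula}
For $F\in C_c^\infty(H')$ we put
\[u_\pi(F):=\delta(\pi)\int_H\Phi_\pi(h)F(h)\,dh.\]

\begin{lemma}\label{poisson}
For every compact $Q\subseteq H'$ there is an integer $m\geq1$ such that
\begin{equation}\label{uniform}
|u_\pi(F)|\ll_Q w_\pi\|F\|_{C^m}
\end{equation}
for all $\pi$ and all $F$ supported in $Q$. The distribution $u:=\sum_\pi u_\pi$ on $H'$ is supported in the discrete set $S\cap H'$, and its support contains $\gamma$.
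\end{lemma}

\begin{proof}
Given $F$, put $\psi:=\sum_{w\in W_H}(b^{-1}F)\circ w$. Since $H'$ is $W_H$-stable and $b/(b\circ w)$ is smooth, we have $b\psi\in C_c^\infty(H')$. Let $f$ be the function provided by (A). Weyl's integration formula gives
\[\Theta_\pi(f)=\frac1{|W_H|}\int_H|D|^{1/2}\Theta_\pi\,\psi\,dh=\int_H\Phi_\pi F\,dh.\]
By \eqref{weights}, the continuous functionals $u_\pi/w_\pi$ with $\delta(\pi)\neq0$ are therefore pointwise bounded on the Fr\'echet space of smooth functions supported in $Q$. The Banach--Steinhaus theorem yields \eqref{uniform}. It follows that $u$ is a distribution, and that $u(F)=\Theta(f)$.

We evaluate $\Theta(f)$ by \eqref{trace}, applying (B) to each class in $S$ on a Cartan subgroup that is fundamental in its centralizer. If this subgroup is not conjugate to $H$, the class contributes zero. Otherwise the class meets $H'$, and it contributes a linear combination of derivatives of $F$ at its points in $H'$. Hence $u$ is supported in $S\cap H'$.

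Finally, take
\[F(\gamma\exp Y):=e^{-\rho_I(Y)}\varpi_\gamma(Y)\chi(Y),\]
where $\chi$ is a cutoff function with small support that equals $1$ near $0$. For small regular $Y$, we have
\[b(\gamma\exp Y)=c\,e^{-\rho_I(Y)}\prod_{\alpha\in\Psi,\ e^\alpha(\gamma)=1}\sgn(\alpha(Y)/i)\]
with a constant $c\neq0$. The remaining factors of $\varpi_\gamma$ are complex roots, which come in conjugate pairs. Therefore, near $Y=0$, the function $(b^{-1}F)(\gamma\exp Y)$ is a constant multiple of $|\varpi_\gamma(Y)|$. This is invariant under the stabilizer of $\gamma$ in $W_H$, whose order we denote by $n_\gamma$. It follows that
\[e^{\rho_I(Y)}(b\psi)(\gamma\exp Y)=n_\gamma\varpi_\gamma(Y)\]
near $Y=0$. If the support of $\chi$ is small enough, no other class in $S$ meets the support of $\psi$. Then (B) gives $u(F)=n_\gamma a(\gamma)c_\gamma\,\partial(\varpi_\gamma)\varpi_\gamma\neq0$.
\end{proof}

\subsection{Separating the series}
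The real roots are trivial on $T^0$. Hence we can fix an open ball $U\subseteq\mfa$ about $0$ such that the compact set $Q:=\gamma T^0\exp\overline U$ lies in $H'$, and $S\cap Q\subseteq\gamma T^0$. We normalize $dh$ as the product of the probability measure on $T^0$ and Lebesgue measure on $\mfa$. For $\lambda\in\mcL$ and $Z\in U$, we define
\[v_{\pi,\lambda}(Z):=\delta(\pi)\int_{T^0}\Phi_\pi(\gamma t\exp Z)\,e^{-\lambda-\rho_I}(t)\,dt.\]

\begin{lemma}\label{slices}
There are integers $m,n\geq1$, a constant $c_0>0$, and a set $\mcL_0\subseteq\mcL$ within bounded distance of every point of $i\mft^*$, such that the following holds for all $\lambda\in\mcL_0$.
\begin{enumerate}
\item Each $v_{\pi,\lambda}$ is a sum of at most $n$ terms $q(Z)e^{\mu(Z)}$, where $q$ is a polynomial of degree less than $n$, and $\lambda+\mu$ is an exponent of $\pi$ on $H$.
\item For $\varphi\in C_c^\infty(U)$ we have $\int_Uv_{\pi,\lambda}\varphi\ll w_\pi(1+\|\lambda\|)^m\|\varphi\|_{C^m}$.
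\item There is a polynomial $B_\lambda$ of degree at most $n$, having a coefficient of absolute value at least $c_0$, such that
\[\sum_\pi\int_Uv_{\pi,\lambda}\varphi=(B_\lambda(\partial)\varphi)(0),\qquad\varphi\in C_c^\infty(U).\]
\end{enumerate}
\end{lemma}

\begin{proof}
By analytic continuation, \eqref{local} with $h=\gamma$ holds for all $Y\in\mft+U$. Its left-hand side is periodic under the kernel of $\exp:\mft\to T^0$, and the representation as an exponential polynomial is unique. Hence each term is periodic. So if $q_\Lambda\neq0$, then $\Lambda|_\mft\in\mcL$ and $q_\Lambda$ is constant along $\mft$. Orthogonality of characters now gives (1), for any $n\geq|W|$.

Put $\kappa:=\lambda+\rho_I$, and apply Lemma~\ref{poisson} to $F(\gamma t\exp Z):=e^{-\kappa}(t)\varphi(Z)$. The bound \eqref{uniform} gives (2). On $\gamma T^0\exp U$, the distribution $u$ is a nonzero finite sum of derivatives of point masses at distinct points $\gamma t_j$ with $t_j\in T^0$. This gives the identity in (3), with
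\[B_\lambda(\zeta)=\sum_je^{-\kappa}(t_j)\,p_j(\kappa,\zeta)\]
for fixed polynomials $p_j$ that are not all zero.

It remains to choose $\mcL_0$. Some coefficient of $B_\lambda$ has the form
\[g(\kappa)=\sum_je^{-\kappa}(t_j)g_j(\kappa),\]
where the $g_j$ are polynomials and, say, $g_1\neq0$. For $\ell$ in the character lattice of $T^0$, consider the operator that sends $g$ to $g(\cdot+\ell)-e^{-\ell}(t_j)g$. It lowers the degree of $g_j$, and it preserves the degree of $g_1$ if $e^\ell(t_1)\neq e^\ell(t_j)$. Using such operators, we can remove all terms with $j\neq1$, and then reduce $g_1$ to a nonzero constant. We obtain a finite linear combination
\[\sum_\ell a_\ell\,g(\kappa+\ell)=e^{-\kappa}(t_1),\]
valid for all $\kappa$ in the lattice. The right-hand side has absolute value $1$. Hence, with $c_0:=1/\sum|a_\ell|$, the set $\mcL_0:=\{\lambda\in\mcL:|g(\lambda+\rho_I)|\geq c_0\}$ has the required properties.
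\end{proof}

\section{Construction of a spectral localizer}\label{sec4}
The following lemma says that a point mass cannot be built from exponentials that are sparse in even one window of logarithmic size. The frequencies may be complex, and they need not be separated. In this section, constants depend only on $d$, $U$, $m$ and $n$.

\begin{lemma}\label{localizer}
Let $U\subseteq\RR^d$ be an open ball about $0$, and let $m,n\geq1$ be integers. There is $C>0$ with the following property. Let
\[v_j(Z)=\sum_{\mu\in E_j}q_{j,\mu}(Z)e^{\mu\cdot Z}\]
be a countable family of functions, where $E_j\subseteq\CC^d$ has at most $n$ elements and the $q_{j,\mu}$ are polynomials of degree less than $n$. Assume that for all $\varphi\in C_c^\infty(U)$,
\begin{equation}\label{assumption}
\Bigl|\int_Uv_j\varphi\Bigr|\leq w_j\|\varphi\|_{C^m},\qquad\sum_j\int_Uv_j\varphi=(B(\partial)\varphi)(0),
\end{equation}
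where $\Omega:=\sum_jw_j<\infty$, and $B$ is a polynomial of degree at most $n$ having a coefficient of absolute value at least $1$. Then for all $\xi\in\RR^d$ and $R\geq C\log(2+\Omega+\|\xi\|)$, the set $E:=\bigcup_jE_j$ has at least $R^d/C$ points $\mu$ with $\|\mu-i\xi\|\leq R$.
\end{lemma}

\begin{proof}
For $d=0$ we only claim that $E\neq\emptyset$, which is clear. So let $d\geq1$.

We first reduce to $\xi=0$. Multiplying each $v_j$ by $e^{-i\xi\cdot Z}$ translates $E$ by $-i\xi$, multiplies $w_j$ by $O((1+\|\xi\|)^m)$, and replaces $B(\zeta)$ by $B(\zeta-i\xi)$. The new polynomial has a coefficient of size $\gg(1+\|\xi\|)^{-n}$. After rescaling, \eqref{assumption} holds with $O(\Omega(1+\|\xi\|)^{m+n})$ in place of $\Omega$. This is harmless, so we assume $\xi=0$.

Let $k\geq1$ be an integer to be chosen later. By \cite[Th.~1.4.2]{Ho}, there is $\chi\in C_c^\infty(U)$, equal to $1$ near $0$, such that
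\[|\partial^\beta\chi|\leq(c_1k)^{|\beta|}\qquad\text{for}\qquad|\beta|\leq(n^2+1)k+m.\]
For a polynomial $p(\zeta)=\sum p_\beta\zeta^\beta$ and $s>0$, put $\|p\|_s:=\sum|p_\beta|s^{|\beta|}$. This norm is submultiplicative. From now on let $s:=(c_1+1)k$. For $\zeta\in\CC^d$ with $|\zeta_1|=\dotsb=|\zeta_d|=k$, the function $\varphi_\zeta(Z):=e^{\zeta\cdot Z}\chi(Z)$ satisfies, by the Leibniz rule,
\begin{equation}\label{cutoff}
\|p(-\partial)\varphi_\zeta\|_{C^m}\leq c_2^k\|p\|_s\qquad\text{whenever}\qquad\deg p\leq(n^2+1)k.
\end{equation}

Suppose that $E$ has fewer than $n^{-d}\binom{k+d}{d}$ points with $\|\mu\|\leq R$. Vanishing to order $n$ at a point imposes at most $n^d$ linear conditions. Hence there is a polynomial $p\neq0$ of degree at most $k$ that vanishes to order $n$ at all these points.

For every $\mu\in E$ with $\|\mu\|>R$, choose an index $l(\mu)$ with $|\mu_{l(\mu)}|\geq R/\sqrt d$, and put
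\[Q_j(\zeta):=\prod_{\mu\in E_j,\ \|\mu\|>R}\Bigl(1-\bigl(\zeta_{l(\mu)}/\mu_{l(\mu)}\bigr)^k\Bigr)^n.\]
Then $\deg Q_j\leq n^2k$. Assuming $R\geq\sqrt d\,s$, we also have
\begin{equation}\label{small}
\|1-Q_j\|_s\leq\bigl(1+(\sqrt d\,s/R)^k\bigr)^{n^2}-1\leq2^{n^2}(\sqrt d\,s/R)^k.
\end{equation}
The product $pQ_j$ vanishes to order $n$ at every point of $E_j$, so $(pQ_j)(\partial)v_j=0$. Integrating by parts, we find
\[\int_Uv_j\cdot p(-\partial)\varphi_\zeta=\int_Uv_j\cdot\bigl(p(1-Q_j)\bigr)(-\partial)\varphi_\zeta.\]
We sum this over $j$. Since $\chi=1$ near $0$, the left-hand sides add up to $B(\zeta)p(-\zeta)$. We bound the right-hand sides by \eqref{assumption}, \eqref{cutoff} and \eqref{small}, and obtain
\begin{equation}\label{upper}
|B(\zeta)p(-\zeta)|\leq2^{n^2}\Omega\,(c_2\sqrt d\,s/R)^k\|p\|_s.
\end{equation}

For a lower bound, let $\mathsf M(g)$ be the geometric mean of $|g|$ over the torus $|\zeta_1|=\dotsb=|\zeta_d|=k$. It is multiplicative, and Mahler's inequality \cite{Ma} gives $\|g\|_k\leq2^{d\deg g}\,\mathsf M(g)$. Therefore some $\zeta$ on this torus satisfies
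\[|B(\zeta)p(-\zeta)|\geq\mathsf M(B)\,\mathsf M(p)\geq2^{-d(n+k)}\|p\|_k\geq2^{-d(n+k)}(c_1+1)^{-k}\|p\|_s.\]
Comparing with \eqref{upper}, we conclude that
\[1\leq\Omega\,(c_3k/R)^k,\]
where we may take $c_3\geq\sqrt d\,(c_1+1)$.

We now choose $k:=\lfloor R/(ec_3)\rfloor$. Then $R\geq\sqrt d\,s$ holds, and the last inequality gives $1\leq\Omega e^{-k}$. If $C$ is large enough, then $k\geq1$ and $k>\log\Omega$, which is a contradiction. Hence $E$ has at least $n^{-d}\binom{k+d}d\gg R^d$ points with $\|\mu\|\leq R$.
\end{proof}

\section{Proofs of the main results}\label{sec5}

\subsection{Proof of Theorem~\ref{thm3}}
By Lemma~\ref{nonempty} we can choose $\gamma\in S$. After conjugating $\gamma$, we have $\gamma\in H'$ for a $\theta$-stable Cartan subgroup $H$. If $G$ is non-compact and the lattices are torsion-free, we take $\gamma$ outside all compact subgroups, so that $H$ is non-compact. Let $\mcL_0$ be as in Lemma~\ref{slices}. Then part (1) of the theorem holds.

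Let $C$ be large, and let $\lambda$, $\xi$, $R$ be as in part (2). By Lemma~\ref{slices} and \eqref{weights}, the functions $v_{\pi,\lambda}/c_0$ with $\delta(\pi)\neq0$ satisfy the hypotheses of Lemma~\ref{localizer}, with $d=\dim\mfa$ and $\Omega\ll(1+\|\lambda\|)^m$. Hence there are at least $R^{\dim\mfa}/C$ distinct points $\mu\in\mfa_\CC^*$ with $\|\mu-i\xi\|\leq R$ such that $\lambda+\mu$ is an exponent on $H$ of some $\pi$ with $\delta(\pi)\neq0$.

For each of these points we have $\omega(\lambda)\geq C>C_0$ and
\[\omega(\Im\mu)\geq\omega(\xi)-R\max_\alpha\|\alpha\|\geq\bigl(C-\max_\alpha\|\alpha\|\bigr)R>C_0.\]
By Lemma~\ref{identify}, $\mu=i\nu$ with $\nu\in\mcE(\lambda)$, and $\|\nu-\xi\|\leq R$. This proves the theorem.

\subsection{Proof of Theorem~\ref{thm1} and of the lower bound in Theorem~\ref{thm2}}
Assume that $\delta\neq0$, and let $H$, $\mcL_0$, $C$ be as in Theorem~\ref{thm3}. Put $\mcL_1:=\{\lambda\in\mcL_0:\omega(\lambda)\geq C\}$. A bounded neighborhood of the walls has density zero, so for large $X$,
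\begin{equation}\label{count1}
\#\{\lambda\in\mcL_1:\|\lambda\|\leq X/2\}\gg X^{\dim\mft}.
\end{equation}
Fix a regular $\xi_0\in\mfa^*$ with $\|\xi_0\|\leq1/4$. We apply Theorem~\ref{thm3} with $\xi:=X\xi_0$ and $R:=X\min(1/4,\omega(\xi_0)/C)$. For large $X$, uniformly over the $\lambda$ counted in \eqref{count1}, this gives
\begin{equation}\label{count2}
\#\{\nu\in\mcE(\lambda):\|\nu\|\leq X/2\}\gg X^{\dim\mfa}.
\end{equation}

Fix any $\lambda\in\mcL_1$. Only finitely many $\sigma$ have infinitesimal character $\lambda$, so by \eqref{count2} one of them violates \eqref{hyp}. This proves Theorem~\ref{thm1}, and \eqref{count1} gives the supplement in Remark~\ref{rem1}.

Moreover, \eqref{count1} and \eqref{count2} produce $\gg X^r$ distinct points $\lambda+i\nu$ of norm at most $X$. Each is the infinitesimal character of a tempered $\pi$ with $\delta(\pi)\neq0$, and at most $|W|$ of them lie in one $W$-orbit. This proves the lower bound in Theorem~\ref{thm2}.

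\subsection{The examples in Theorem~\ref{thm2}}
Let $G_0:=\PSL_2(\RR)$, and let
\[\Gamma_0=\langle x_1,x_2,x_3,x_4\mid x_1^4=x_2^4=x_3^4=x_4^4=x_1x_2x_3x_4=1\rangle\]
be a cocompact Fuchsian group of signature $(0;4,4,4,4)$. Let $\chi$ be the character of $\Gamma_0$ with $\chi(x_j)=i$ for all $j$. For $a\in\ZZ/4\ZZ$ and $\pi\in\widehat G_0$, let $n_a(\pi)$ be the multiplicity of $\pi$ in $\Ind_{\Gamma_0}^{G_0}\chi^a$, and put
\[\epsilon(\pi):=n_1(\pi)-n_{-1}(\pi).\]
Complex conjugation gives $n_{-1}(\pi)=n_1(\overline\pi)$. Outside the discrete series we have $\overline\pi\cong\pi$, hence $\epsilon$ is supported on the discrete series.

On the other hand, $\epsilon\neq0$. The Riemann surface uniformized by $\ker\chi$ is a smooth plane quartic $y^4=\prod_{j=1}^4(x-z_j)$. Its holomorphic differentials are spanned by $dx/y^3$, $x\,dx/y^3$ and $dx/y^2$. So one of the characters $\chi^{\pm1}$ occurs twice among them, and the other does not occur. Thus $\epsilon(\pi)=\pm2$ for the holomorphic discrete series of weight $2$.

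Now let $r$ be even. Let $V_1\subseteq(\ZZ/4\ZZ)^r$ consist of the vectors in $\{0,2\}^r$ with an even number of entries $2$, together with the vectors in $\{\pm1\}^r$ with an even number of entries $-1$. This is a subgroup, because $r$ is even. Let $V_2$ be its image under negation of the first coordinate. For $l\in\{1,2\}$, we define uniform lattices in $G_0^r$ by
\[\Gamma_l:=\Bigl\{(g_1,\dotsc,g_r)\in\Gamma_0^r:\prod_j\chi(g_j)^{a_j}=1\text{ for all }a\in V_l\Bigr\}.\]
Induction in stages shows that, for $\pi=\pi_1\boxtimes\dotsb\boxtimes\pi_r$,
\[m(\pi,\Gamma_l)=\sum_{a\in V_l}\prod_jn_{a_j}(\pi_j).\]
The groups $V_1$ and $V_2$ contain the same vectors from $\{0,2\}^r$, and they split $\{\pm1\}^r$ according to the sign of $a_1\dotsm a_r$. Therefore
\[\delta(\pi)=\sum_{a\in\{\pm1\}^r}\prod_ja_jn_{a_j}(\pi_j)=\prod_j\epsilon(\pi_j).\]
This function is nonzero, and it is supported on the discrete series of $G_0^r$, which has $O(X^r)$ members with $\|\Lambda_\pi\|\leq X$. The proof of Theorem~\ref{thm2} is complete.

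\end{document}
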